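\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newenvironment{stmt}[1]{\par\medskip\refstepcounter{equation}\noindent{\bf(\theequation) #1.}\ \itshape}{\par\medskip}
\newenvironment{rmk}[1]{\par\medskip\refstepcounter{equation}\noindent{\bf(\theequation) #1.}\ }{\par\medskip}
\newcommand{\pf}{\noindent{\em Proof}}
\newcommand{\fp}{\hfill$\Box$\par\medskip}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathfrak F}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
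\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Red}{Red}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf Framed bundle chains and the big cell}

\bigskip

\begin{quote}
{\small {\bf Abstract.}
Martens and Thaddeus attached to a split reductive group $G$, and a
simplicial stacky fan in its Weyl chamber, a moduli stack of framed
$G$-bundles on chains of lines. Their main theorem says that this stack
is smooth, separated and tame, contains $G$ as a dense open substack, and
is proper exactly when the fan fills the chamber. We give a short proof,
over any field. It rests on one observation: a reduction of such a bundle
to the maximal torus, with dominant weights, is determined by two flags,
one at each end of the chain, and these flags move freely. This puts a big
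cell inside the moduli problem, and the theorem follows by translating it.}
\end{quote}

\bigskip

\noindent
Fix a field $k$ and a split reductive group $G$ over it. Since the work of
De Concini and Procesi \cite{dp}, the toroidal compactifications of $G$
have been studied through their {\it big cells}. A big cell is an open
subset which meets every $G\times G$-orbit and is the product of a toric
variety with two unipotent groups \cite[6.2.3]{bk}. Li \cite{li1,li2} has
built toroidal embeddings over general bases by gluing translates of this
cell, and Nath \cite{nath} uses it to study compactifications obtained from
the Vinberg monoid.

Martens and Thaddeus \cite{mt} found something that these constructions do
not supply, namely a moduli problem whose solutions compactify $G$. Their
theorem is surveyed in \cite{martens} and used in \cite{cu}, but as far as
we know it has been proved only once. That proof first shows that the
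stacks of chains and of bundle chains are algebraic. It then analyzes
automorphism group schemes in families, proves finiteness of inertia by a
valuative argument, and proves separatedness by a second valuative argument
based on the Cartan decomposition. Along the way it draws on a companion
paper \cite{mt2} which classifies bundles on chains and their
automorphisms.

The purpose of this paper is to show that these steps can be bypassed. We
find the big cell directly in the moduli problem, before anything is known
to be algebraic.

\medskip

\noindent{\it The moduli problem.}
The objects are $\G_m$-equivariant principal $G$-bundles on chains of
projective lines, trivialized at the two ends $p_\pm$. Let $\Si$ be a
simplicial fan in the positive Weyl chamber, with a lattice point $\be_i$
chosen on each ray. An object is $\Si$-{\it stable} if it has a reduction to
the maximal torus $T$ whose weights at the nodes are the $\be_i$ lying in
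some cone of $\Si$, in increasing order of $i$. The theorem, stated in full
in \eqref{main}, is that such objects form a smooth separated tame stack
$\MM_G(\Si)$ in which $G$ is open and dense, and that this stack is proper
if and only if $\Si$ covers the chamber.

A reduction to $T$ induces reductions to two opposite Borel subgroups
$B_\pm$. Keep only the first at $p_+$ and the second at $p_-$. We show in
\eqref{key} that, in any family, this identifies the reductions just
described with an {\it open} subscheme of the pairs of flags. Hence it is
an open condition that there be a reduction giving the standard pair, and
that reduction is unique. The resulting open substack is
$$\Om\;\cong\;U_+\times U_-\times\X(\Si),$$
where $U_\pm\subset B_\pm$ are the unipotent radicals and $\X(\Si)$ is a
toric stack. The stable objects are the translates of points of $\Om$, which
gives openness, algebraicity and smoothness. Any two of them lie in a
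common translate, which gives separatedness and tameness. Properness is
reduced to the toric case by one more translation.

\medskip

\noindent{\it Summary of the paper.}
In \S1 we put families of chains in a normal form. In \S2 we define the
moduli problem and solve it for a torus. The big cell is constructed in
\S3. In \S4 we deduce the theorem and identify the coarse moduli space. No
result of \cite{mt} or \cite{mt2} is assumed, and neither is the Cartan
decomposition. The further topics of \cite{mt}, such as the quotient
construction from the Vinberg monoid, are not treated.

Several ingredients are borrowed. The moduli problem, and the idea of
comparing it with the toric stacks of \cite{cox,bcs}, come from \cite{mt}.
The sign computation in \eqref{signs} is a one-ended variant of the one in
\cite[2.13]{mt}. Embedding chains in products of lines is familiar from the
Losev--Manin spaces \cite{lm,bb}. Moving two points into one chart is an old
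device in the theory of algebraic groups, and so is translation by a
generic element, as in Luna--Vust theory \cite{lv}. What we believe to be
new is \eqref{key}, and the derivation of the whole theorem from it.

\medskip

\noindent{\it Notation.}
All schemes and stacks are over $k$. Let $T\subset G$ be a split maximal
torus, $\La$ its cocharacter lattice, and $B_\pm=TU_\pm$ opposite Borel
subgroups. Write $\al>0$ for the roots of $B_+$. The positive chamber
$\La_\Q^+$ consists of the {\it dominant} $\la\in\La\otimes\Q$, those with
$\al\cdot\la\geq0$ for all $\al>0$. The value of $\la\in\La$ at $t$ is
written $t^\la$. Structure groups act on the right.

\section{Chains and their coordinates}

\begin{rmk}{Definition}
A {\it standard chain} over a field is a nodal curve made of finitely many
copies of $\PP^1$, with the point $\infty$ of each glued to the point $0$ of
the next. Its ends are $p_+=0$ on the first line and $p_-=\infty$ on the
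last, and $\G_m$ acts on each line by $z\mapsto tz$. A {\it chain} over a
scheme $S$ is a flat, proper, finitely presented algebraic space
$\pi\colon C\to S$, with sections $p_\pm$ and a $\G_m$-action over $S$ fixing
them, whose geometric fibers are standard chains.
\end{rmk}

\begin{rmk}{Remark}\label{lb}
We need three elementary facts about a line bundle $L$ on a chain. If $L$ is
equivariant, its {\it weight} at a fixed point is the weight of $\G_m$ on
the fiber there.

(a) Suppose that on each geometric fiber $L$ has nonnegative degree on every
component, and total degree $d$. Adding one component at a time shows that,
on the fiber, $L$ is globally generated with $h^0=d+1$ and $h^1=0$. So
$\pi_*L$ is locally free of rank $d+1$, commutes with base change, and
generates $L$.

(b) On a single line, let $L$ have weights $b$ at $0$ and $b'$ at $\infty$.
A nonzero invariant rational section has order $b$ at $0$, order $-b'$ at
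$\infty$, and no other zeros or poles. In particular $\deg L=b-b'$.

(c) If all weights of $L$ vanish, then by (a) and (b) we have
$L\cong\pi^*\pi_*L$ and $\pi_*L\cong p_+^*L$. So a trivialization of
$p_+^*L$ extends uniquely to an invariant trivialization of $L$.
\end{rmk}

Write points of $\PP^1$ as $z=y/x$. For two morphisms $z,z'$ to $\PP^1$ and a
function $a$, not necessarily invertible, the equation $z'=az$ will mean
$xy'=ayx'$. This relation is transitive: if also $z''=bz'$, then
$xy''-abyx''$ is killed by both $x'$ and $y'$, so $z''=abz$.

\begin{rmk}{Example}\label{model}
For $a=(a_1,\dots,a_N)\in\A^N(S)$, let $C(a)\subset(\PP^1)^{N+1}\times S$ be
defined by
$$z_j=a_{i+1}\cdots a_j\,z_i\qquad(0\leq i<j\leq N).$$
Let $p_+=(0,\dots,0)$ and $p_-=(\infty,\dots,\infty)$, and let $\G_m$ scale
all the $z_i$ at once. For $0\leq i\leq N+1$, consider the open set where
$z_j\neq0$ for $j<i$ and $z_j\neq\infty$ for $j\geq i$. These sets cover
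$C(a)$. The first and last are affine lines over $S$, and the others are the
plane curves $z_{i-1}^{-1}\cdot z_i=a_i$. So $C(a)$ is flat over $S$.

Over a field, a nonzero $a_i$ makes $z_i$ redundant, while $C(0)$ is the union
of the lines $(\infty,\dots,\infty,z,0,\dots,0)$. Thus $C(a)$ is a chain,
whose fibers have one node for each vanishing $a_i$. This {\it node of index
$i$} is the point where $z_{i-1}=\infty$ and $z_i=0$. It is a fixed section
over the closed subscheme $a_i=0$ of $S$.
\end{rmk}

\begin{rmk}{Definition}
A {\it coordinate} on a chain $C$ is a morphism $z\colon C\to\PP^1$, of degree
one on each geometric fiber, with $z(p_+)=0$ and $z(p_-)=\infty$. On a
geometric fiber it maps one line isomorphically, the {\it component of $z$}.
It sends the earlier lines to $0$ and the later ones to $\infty$.
\end{rmk}

\begin{stmt}{Lemma}\label{coord}
Let $C$ be a chain over $S$, and $s$ a geometric point of $S$.

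{\rm(a)} Each line of $C_s$ is the component of a coordinate defined over an
\'etale neighborhood of $s$.

{\rm(b)} Let $z,z'$ be coordinates such that, in $C_s$, the component of $z$
precedes or equals that of $z'$. Then near $s$ there is a unique function $a$
on $S$ with $z'=az$. The two components are equal if and only if
$a(s)\neq0$.

{\rm(c)} Let $z_0,\dots,z_N$ be coordinates whose components run through all
the lines of $C_s$ in order, with repetitions allowed. Then near $s$ they
define an isomorphism of chains $C\cong C(a)$, where $z_i=a_iz_{i-1}$.
\end{stmt}

\pf. (a): \'Etale locally there is a section $q$ of the smooth locus,
disjoint from $p_\pm$, which meets the given line. By \eqref{lb}(a), the
evaluation $\pi_*\OO(q)\to\OO_S^2$ at $p_+$ and $p_-$ is an isomorphism,
since it is one on geometric fibers. If $x,y$ are the preimages of $(1,0)$
and $(0,1)$, then $y/x$ is the required coordinate.

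(b): The direct image of $z^*\OO(1)\otimes z'^*\OO(1)$ has rank 3. Of its
sections $xx'$, $yx'$, $yy'$, only the first is nonzero at $p_+$ and only the
last at $p_-$, while the second is not identically zero on the component of
$z$ in $C_s$. So they form a basis near $s$. Since $xy'$ vanishes along both
$p_+$ and $p_-$, it equals $ayx'$ for a unique $a$. Restricting this equation
to the component of $z$ gives the last assertion.

(c): By (b) and transitivity, the $z_i$ define a morphism $C\to C(a)$ near
$s$. By \eqref{model} it is an isomorphism over $s$. A morphism between flat,
proper, finitely presented $S$-spaces which is an isomorphism on one fiber
is an isomorphism nearby \cite[05XD]{stacks}.

It remains to see that every coordinate $z$ is equivariant. Apply (b) over
$\G_m\times S$ to get $z(t\cdot c)=\chi(t)z(c)$ for a unique unit $\chi$. By
uniqueness $\chi$ is a character of $\G_m$ over $S$. It equals $t$ on
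geometric fibers, and hence everywhere. \fp

\begin{rmk}{Remark}
The action was used only in the last paragraph. So a family of chains with
no action specified acquires one locally from (c). That paragraph shows the
action to be unique, so the local actions glue. Our chains are therefore the
same as those of \cite{mt}, where the action is constructed rather than
included in the definition.
\end{rmk}

\section{Bundle chains and the toric case}

The next two definitions are due to Martens and Thaddeus.

\begin{rmk}{Definition}
A {\it $G$-bundle chain} over $S$ is a chain $C$ with a $\G_m$-equivariant
principal $G$-bundle $E\to C$. A {\it framing} is a pair of invariant
sections $\phi_\pm$ of $p_\pm^*E$. Framed bundle chains form a stack, by
descent for algebraic spaces. The action of $\G_m(S)$ gives automorphisms of
every object over $S$, commuting with all isomorphisms. Let $\FF_G$ be the
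{\it rigidification}, obtained by dividing the sets of isomorphisms by
$\G_m(S)$ and passing to the associated stack \cite[\S5.1]{acv}. The group
$H=G\times G$ acts on $\FF_G$, with $(g_+,g_-)$ replacing $\phi_\pm$ by
$\phi_\pm g_\pm^{-1}$.
\end{rmk}

We do not need to know that $\FF_G$ is algebraic. Its objects are locally
framed bundle chains, so an open condition on the latter defines an open
substack of $\FF_G$.

The {\it weight} of a $T$-bundle chain $F$ at a fixed point is the $\la\in\La$
such that $t\cdot f=ft^\la$ on the fiber there. By \eqref{lb}(c), two
equivariant $T$-bundles on the same chain, with the same weights and with
invariant trivializations at $p_+$, are isomorphic in exactly one way
respecting those trivializations.

Fix a finite rational simplicial fan $\Si$ with support in $\La_\Q^+$. Choose
a nonzero lattice point on each ray, and number these points
$\be_1,\dots,\be_N$. For $r\in\G_m^N$ write $r^\be=\prod r_i^{\be_i}\in T$.

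\begin{rmk}{Definition}\label{stable}
Over an algebraically closed field, a $T$-bundle chain is $\Si$-{\it stable}
if its weights at $p_\pm$ vanish and its weights at the nodes, read from
$p_+$ to $p_-$, are the generators $\be_{i_1},\dots,\be_{i_n}$ of a cone
$\si\in\Si$, with $i_1<\dots<i_n$. A $G$-bundle chain is $\Si$-{\it stable}, of
{\it type} $\si$, if it is induced from such a $T$-bundle chain. A family is
$\Si$-stable if its geometric fibers are. Let $\MM_G(\Si)\subset\FF_G$ and
$\MM_T(\Si)\subset\FF_T$ be the substacks of $\Si$-stable objects.
\end{rmk}

The type determines the unframed $G$-bundle chain up to isomorphism, since
the weights determine the $T$-bundle. Conversely, the $G$-bundle determines
each weight up to conjugacy, and distinct dominant cocharacters are not
conjugate. So it determines the type.

\begin{rmk}{Example}\label{toric}
Let $\A_\Si\subset\A^N$ be the open set of those $a$ for which
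$\{\be_i\mid a_i=0\}$ is the set of generators of a cone of $\Si$. The toric
stack of $\Si$ is
$$\X(\Si)=[(\A_\Si\times T)/\G_m^N],\qquad r\cdot(a,h)=(ra,\,r^{-\be}h).$$
It is smooth and of finite type. The dense open substack where all
$a_i\neq0$ is identified with $T$ by $(a,h)\mapsto a^\be h$.
\end{rmk}

\begin{stmt}{Lemma}\label{diag}
The diagonal of $\X(\Si)$ is finite.
\end{stmt}

\pf. Let $Y=\A_\Si\times T$. The action morphism $\G_m^N\times Y\to Y\times Y$
is affine and of finite type, so it is enough to verify the valuative
criterion. Let $R$ be a discrete valuation ring with fraction field $K$.
Suppose that $r\in\G_m^N(K)$ carries $(a,h)\in Y(R)$ to $(a',h')\in Y(R)$, and
let $m_i$ be the valuation of $r_i$. From $h'=r^{-\be}h$ we get
$$\sum_{m_i>0}m_i\be_i=\sum_{m_i<0}(-m_i)\be_i.$$
At the closed point, $a_i'$ vanishes if $m_i>0$, and $a_i$ vanishes if
$m_i<0$. So the two sides lie in cones of $\Si$ with no common ray, and both
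are zero. As the cones are simplicial, every $m_i=0$. \fp

\begin{stmt}{Proposition}\label{torus}
For $T$-bundle chains with zero weights at $p_\pm$, $\Si$-stability is an
open condition. Moreover $\MM_T(\Si)\cong\X(\Si)$.
\end{stmt}

\pf. Call an isomorphism $C\cong C(a)$, with $a\in\A^N(S)$, a {\it
presentation} of such a bundle chain $F$ if the weight of $F$ at every node
of index $i$ is $\be_i$. Given a presentation, $F$ is $\Si$-stable exactly
where $a$ lies in $\A_\Si$.

Suppose that $F_s$ is $\Si$-stable, with weights $\be_{i_1},\dots,\be_{i_n}$.
Choose a coordinate for each line of $C_s$ by \eqref{coord}(a). List these in
order as $z_0,\dots,z_N$, taking $z_i=z_{i-1}$ unless $i$ is one of the $i_j$.
By \eqref{coord}(c) they give an isomorphism $C\cong C(a)$ near $s$. Weights
are locally constant along a fixed section, so after shrinking this is a
presentation. This proves openness, and shows that stable families have
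presentations \'etale locally.

In a presentation, the component of $z_i$ in each fiber is dictated by $F$:
it follows the nodes of weight $\be_j$ with $j\leq i$ and precedes the others.
So by \eqref{coord}(b) the presentations form a torsor under $\G_m^{N+1}$,
acting by $z_i\mapsto t_iz_i$. This action sends $a$ to $ra$, where
$r_i=t_i/t_{i-1}$.

On $C(a)$, linearize $z_i^*\OO(1)$ so that $x_i$ is invariant. Its weight is
$0$ where $z_i=0$ and $-1$ where $z_i=\infty$. Hence
$M_i=z_i^*\OO(1)\otimes z_{i-1}^*\OO(-1)$ has weight $1$ at the node of index
$i$ and weight $0$ at all other fixed points. It is trivialized at $p_+$ by
$x_i/x_{i-1}$ and at $p_-$ by $y_i/y_{i-1}$. Through $\be\colon\G_m^N\to T$,
the $M_i$ induce a $T$-bundle $F(a)$ with a framing $f_\pm$.

A framed stable $F$ with a presentation has the same weights as $F(a)$. So
there is a unique isomorphism $F\cong F(a)$ taking $\phi_+$ to $f_+$, and it
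takes $\phi_-$ to $f_-h$ for a unique $h\in T(S)$. Thus framed stable
$T$-bundle chains with a presentation are represented by $\A_\Si\times T$.
Replacing each $y_i$ by $t_iy_i$ fixes $f_+$ and multiplies $f_-$ by $r^\be$,
so it sends $(a,h)$ to $(ra,r^{-\be}h)$. Before rigidification, our stack is
therefore $[(\A_\Si\times T)/\G_m^{N+1}]$. The $\G_m$ to be removed scales all
the $z_i$ equally, so it is the kernel of the surjection $(t_i)\mapsto(r_i)$.
Removing it leaves $\X(\Si)$. \fp

\section{The big cell}

Let $F$ be a $T$-bundle chain and $E$ the induced $G$-bundle chain. The
subbundles $FB_\pm\subset E$ are invariant sections of the flag bundles
$E/B_\pm\to C$. For a root $\al$, let $L_\al$ be the line bundle associated to
$F$ by $\al$. Where $F$ has weight $\la$, it has weight $\al\cdot\la$. Put
$$\KK=\bigoplus_{\al<0}L_\al(-p_+)\ \oplus\ \bigoplus_{\al>0}L_\al(-p_-).$$

\begin{stmt}{Lemma}\label{signs}
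Over an algebraically closed field, suppose that all weights of $F$ are
dominant. Then

{\rm(a)} $H^0(C,\KK)^{\G_m}=H^1(C,\KK)^{\G_m}=0$;

{\rm(b)} an invariant section of $E/B_+$ which agrees with $FB_+$ at $p_+$
equals $FB_+$, and likewise for $B_-$ and $p_-$.
\end{stmt}

\pf. If $\al<0$, all weights of $L_\al$ are $\leq0$. So \eqref{lb}(b) gives:
\begin{quote}
$(*)$ On any line of $C$, an invariant rational section of $L_\al$ which
vanishes at the point $0$ is identically zero.
\end{quote}
For $\al>0$ the same holds with $\infty$ in place of $0$.

(a): Apply $(*)$ to one line after another, starting from $p_+$ if $\al<0$ and
from $p_-$ if $\al>0$. This shows that $H^0(\KK)^{\G_m}=0$. The invariant form
$dz/z$ identifies the dualizing sheaf $\omega$ with $\OO(-p_+-p_-)$, so
$\KK^\vee\otimes\omega\cong\KK$ equivariantly. By Serre duality
$H^1(\KK)^{\G_m}=0$ as well.

(b): As a variety with $T$-action, the open cell $U_-B_+/B_+$ is the product of
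the negative root spaces. So $E/B_+=F\times^TG/B_+$ contains the total space of
$\bigoplus_{\al<0}L_\al$ as an invariant open subset, with $FB_+$ as the zero
section. Suppose an invariant section agrees with $FB_+$ at the point $0$ of
some line. Near that point, it is given on the line by invariant rational
sections of the $L_\al$ vanishing at $0$. By $(*)$ it agrees with $FB_+$ on a
dense subset of the line, hence on the whole line, hence at the point $0$ of
the next. Now induct from $p_+$. The case of $B_-$ is symmetric. \fp

\begin{rmk}{Definition}
Let $E$ be any framed $G$-bundle chain over $S$. A {\it $\Si$-reduction} of $E$
is a $\G_m$-invariant principal $T$-subbundle $F\subset E$ which is
$\Si$-stable. Let $\Red(E)$ be the functor taking $S'\to S$ to the set of
$\Si$-reductions of $E_{S'}$. The {\it flags} of $F$ are the value of $FB_+$ at
$p_+$ and the value of $FB_-$ at $p_-$. By means of the framing, we regard them
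as points of $G/B_+$ and $G/B_-$.
\end{rmk}

\begin{stmt}{Theorem}\label{key}
Taking flags is an open immersion
$$\Red(E)\longrightarrow S\times G/B_+\times G/B_-.$$
\end{stmt}

\pf. An \'etale morphism which is injective on geometric points is an open
immersion \cite[17.9.1]{ega}. So we show (1) that $\Red(E)$ is a scheme locally
of finite presentation over $S$, (2) that the morphism is injective on
geometric points, and (3) that it is formally \'etale. The question is \'etale
local on $S$, so by \eqref{coord} we may take $S$ affine and $C$ projective.

Step (1). Reductions to $T$ are sections of the smooth affine morphism
$E/T\to C$. Since $C$ is flat and projective, these are represented by a
separated $S$-scheme locally of finite presentation \cite[\S4]{fga}. The
invariant sections are the fixed points of $\G_m$ on it, and so form a closed
subscheme, again locally of finite presentation \cite[A.8.10]{cgp}. An
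invariant reduction has weight zero at $p_\pm$, because $E$ is framed. So by
\eqref{torus} the $\Si$-reductions form an open subscheme of the fixed locus.

Step (2). Let $F,F'$ be $\Si$-reductions over an algebraically closed field with
the same flags. By \eqref{signs}(b), $FB_\pm=F'B_\pm$. Hence
$F=FB_+\cap FB_-=F'$.

Step (3). Let $\Spec A$ be an $S$-scheme, $I\subset A$ an ideal of square zero,
and $F$ a $\Si$-reduction over $A/I$. We must show that each extension of its
flags to $A$ comes from exactly one invariant extension of $F$. Such an
extension is automatically $\Si$-stable.

The vertical tangent bundle of $E/T$ along the section $F$ is
$\NN=\bigoplus_\al L_\al$. Since $E/T\to C$ is smooth and $\G_m$ is linearly
reductive, invariant extensions of this section exist over invariant affine
open sets, and any two differ by an invariant section of $\NN\otimes I$. The
obstruction to a global one therefore lies in $H^1(\NN\otimes I)^{\G_m}$. If it
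vanishes, the extensions form a torsor under $H^0(\NN\otimes I)^{\G_m}$.
Likewise, the extensions of the two flags form a torsor under
$H^0(\QQ\otimes I)$, where
$$\QQ=\bigoplus_{\al<0}L_\al|_{p_+}\ \oplus\ \bigoplus_{\al>0}L_\al|_{p_-}.$$
Taking flags is compatible with these torsor structures, through the
projection in the exact sequence of $A/I$-flat sheaves
$$0\longrightarrow\KK\longrightarrow\NN\longrightarrow\QQ\longrightarrow0.$$

Now $R\Gamma(\KK)^{\G_m}$ is a direct summand of $R\Gamma(\KK)$, so it is a
perfect complex whose formation commutes with base change. By
\eqref{signs}(a) it vanishes at every geometric point, so it is zero. Hence
$\KK\otimes I$ has no invariant cohomology either. As $\G_m$ acts trivially on
$\QQ$, the long exact sequence gives
$$H^1(\NN\otimes I)^{\G_m}=0,\qquad
H^0(\NN\otimes I)^{\G_m}\cong H^0(\QQ\otimes I).$$
So invariant extensions of $F$ exist, and they correspond bijectively to
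extensions of its flags. \fp

Let the {\it big cell} $\Om\subset\FF_G$ be the substack of objects which have a
$\Si$-reduction whose flags are the base points $(B_+,B_-)$.

\begin{stmt}{Corollary}\label{cell}
{\rm(a)} The big cell is open in $\FF_G$.

{\rm(b)} Extension of structure group, followed by the action of
$U_+\times U_-\subset H$, is an isomorphism $U_+\times U_-\times\X(\Si)\cong\Om$.

{\rm(c)} A geometric point of $\FF_G$ is $\Si$-stable if and only if one of its
$H$-translates lies in $\Om$.
\end{stmt}

\pf. (a): Over $S$, it is the preimage of the open subscheme $\Red(E)$ under the
constant section $(B_+,B_-)$.

(b): Let $E$ be a framed bundle chain in $\Om(S)$. By \eqref{key}, its
$\Si$-reduction $F$ with flags $(B_+,B_-)$ is unique, and so is preserved by
isomorphisms and base change. The condition on the flags says that $\phi_\pm$
lies in $FB_\pm$. Since $B_\pm=T\ltimes U_\pm$, we have
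$\phi_\pm=f_\pm u_\pm^{-1}$ for a unique framing $f_\pm$ of $F$ and unique
$u_\pm\in U_\pm(S)$. Then $E\mapsto(u_+,u_-,(F,f_\pm))$ is inverse to the stated
functor. Both functors respect the automorphisms coming from $\G_m$, so they
pass to the rigidifications. Now apply \eqref{torus}.

(c): To be $\Si$-stable is to have some $\Si$-reduction. Changing the framing
moves its flags by the action of $H$ on $G/B_+\times G/B_-$, which is
transitive. \fp

\section{The stack of stable bundle chains}

We can now prove Theorem 4.2 of \cite{mt}, together with the properties of
$\MM_G(\Si)$ established in \S3 of that paper.

\begin{stmt}{Theorem (Martens--Thaddeus)}\label{main}
The $\Si$-stable locus $\MM_G(\Si)$ is an open, $G\times G$-invariant substack
of $\FF_G$. It is a smooth, separated, tame Artin stack of finite presentation
over $k$. It contains $G$ equivariantly as a dense open substack, whose
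complement is a divisor with normal crossings. The orbits correspond to the
cones of $\Si$, and their closures are smooth and cross normally. The stack is
proper if and only if the support of $\Si$ is $\La_\Q^+$.
\end{stmt}

For properness we need a weak form of the Cartan decomposition. The full
statement is classical \cite{im}, and \cite{ahh} gives a proof using stacks.
Since we are free to enlarge the valuation ring, a generic translation is
enough.

\begin{stmt}{Lemma}\label{cartan}
Let $R$ be a discrete valuation ring over $k$ with fraction field $K$, and let
$g\in G(K)$. Then there is a discrete valuation ring $R'$ dominating $R$, with
fraction field $K'$, such that $g\in G(R')\,T(K')\,G(R')$.
\end{stmt}

\pf. Let $R'$ be the local ring of $(G\times G)_R$ at the generic point of the
special fiber, and let $\ga,\de\in G(R')$ be the two projections. Put
$g'=\ga^{-1}g\de$.

The point $\de$ is defined over the discrete valuation ring $R''\subset R'$
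obtained in the same way from the second factor alone. Since $G/B_-$ is
proper, $g\de B_-$ extends to an $R''$-point of it. The reduction of $\ga$ is the
generic point of $G$ over the residue field of $R''$. Hence $\ga^{-1}$ moves the
reduction of $g\de B_-$ into the open cell $U_+B_-/B_-$, and $g'B_-$ is an
$R'$-point of that cell. That is, $g'=u_+hu_-$ with $u_+\in U_+(R')$,
$h\in T(K')$ and $u_-\in U_-(K')$.

Exchanging the roles of $\ga$ and $\de$ shows that $g'^{-1}B_+=u_-^{-1}B_+$ is an
$R'$-point of $U_-B_+/B_+$. So $u_-\in U_-(R')$ as well. \fp

\pf\ of \eqref{main}. Write $\MM=\MM_G(\Si)$. It is invariant under
$H=G\times G$, since stability does not involve the framing. We treat in turn
(1) openness and an atlas, (2) the diagonal, (3) the orbits, and (4)
properness.

Step (1). Consider the action morphism $H\times\Om\to\FF_G$. By \eqref{cell}(a),
its base change along any $\xi\colon S\to\FF_G$ is the open subscheme
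$$H_\xi=\{(\ga,s)\mid\ga^{-1}\xi(s)\in\Om\}\subset H\times S.$$
This is smooth over $S$, and by \eqref{cell}(c) its image is the $\Si$-stable
locus. So $\MM$ is open in $\FF_G$, and $H\times\Om\to\MM$ is representable,
smooth and surjective. By \eqref{cell}(b), the same is true of the composite
\begin{equation}\label{atlas}
H\times U_+\times U_-\times\A_\Si\times T\longrightarrow H\times\Om
\longrightarrow\MM.
\end{equation}
A stack which receives a representable smooth surjection from a scheme is
algebraic \cite[05UL]{stacks}. Here the scheme is a smooth variety, so $\MM$ is
a smooth quasi-compact Artin stack.

Step (2). Consider the morphism $H\times\Om\times\Om\to\MM\times\MM$ which
translates both points by the same element of $H$. Its base change along
$(\xi,\eta)\colon S\to\MM\times\MM$ is $H_\xi\cap H_\eta$, which is smooth over
$S$. It also surjects onto $S$, because $H$ is geometrically irreducible, so
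that any two nonempty open subsets meet. The pullback of the diagonal of $\MM$
to this smooth cover is the product of $H$ with the diagonal of $\Om$, which is
finite by \eqref{diag} and \eqref{cell}(b).

So $\MM$ has finite diagonal. In particular it is separated, of finite
presentation, and has finite inertia. Such a stack is tame if the stabilizers
of its geometric points are linearly reductive \cite[3.2]{aov}. By
\eqref{cell} these are stabilizers of points of $\X(\Si)$, hence subgroup
schemes of $\G_m^N$, hence diagonalizable. So $\MM$ is tame.

Step (3). Let $j\colon G\to\MM$ take $g$ to the trivial bundle on $\PP^1$ with
framing $(\phi_+,\phi_-)=(1,g)$. This is equivariant for the action
$g\mapsto g_+gg_-^{-1}$ of $H$ on $G$. An invariant reduction of the trivial
bundle is a constant $xT\in G/T$, and its flags are $(xB_+,\,g^{-1}xB_-)$. Hence
the open subscheme $j^{-1}(\Om)$ is $B_+B_-=U_+TU_-$. On it, $j$ is the product of
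$U_+\times U_-$ with the dense open immersion $T\to\X(\Si)$ of \eqref{toric}. By
equivariance, the pullback of $j$ to the cover $H\times\Om$ is the product of
this map with $H$. So $j$ is a dense open immersion.

Two geometric points of $\MM$ lie in the same orbit exactly when their unframed
bundle chains are isomorphic, that is, when they have the same type $\si$. On
the atlas \eqref{atlas}, the orbit of type $\si$ is the locus where $a_i$
vanishes precisely for $\be_i\in\si$. So there the orbit closures are cut out
by subsets of the coordinates $a_i$, and the complement of $G$ is
$a_1\cdots a_N=0$.

Step (4). We use the valuative criterion in the following form
\cite[0CQM]{stacks}. A separated Artin stack of finite type over $k$ is proper
if, for every discrete valuation ring $R$ over $k$ with fraction field $K$,
every $K$-point of a fixed dense open substack extends to a point of the stack
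over some valuation ring dominating $R$.

Suppose that $\Si$ has support $\La_\Q^+$, and let $g\in G(K)$. We may enlarge
$R$ and translate by $H(R)$. So by \eqref{cartan} we may assume that
$g=\varpi^\la$, where $\varpi$ is a uniformizer and $\la\in\La$. Conjugating by
a representative of the Weyl group, we may assume $\la$ dominant. Then $\la$
lies in a cone $\si\in\Si$, so $\la=\sum m_i\be_i$ with rational $m_i\geq0$ which
vanish unless $\be_i\in\si$. After adjoining a root of $\varpi$, we may take the
$m_i$ to be integers. Now $a=(\varpi^{m_i})$ lies in $\A_\Si(R)$, and $a^\be=g$.
So $(a,1)$ defines an $R$-point of $\X(\Si)$, and hence of $\MM$, extending $g$.
Thus $\MM$ is proper.

If instead the support is smaller, choose a dominant $\be_{N+1}\in\La$ outside
it, and let $\Si'$ be the fan obtained by adding this one ray. Then
$\MM_G(\Si)$ is an open substack of the separated stack $\MM_G(\Si')$. It is
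dense, as it contains $G$, but it misses the orbit of the new ray. So it is not
closed in $\MM_G(\Si')$, and cannot be proper. \fp

\begin{rmk}{Remark}
In \cite{mt} openness is asserted inside a smaller stack than $\FF_G$. Its
geometric points are the framed bundle chains induced from $T$ whose weights at
the nodes are linearly independent and lie in one Weyl chamber. Openness there
follows from openness in $\FF_G$. Indeed, that stack is the union of the
$\MM_G(\Si)$ as $\Si$ and the $\be_i$ vary, so \eqref{main} also shows that it
is a smooth tame Artin stack.
\end{rmk}

Finally, the big cell lets us read off the coarse moduli space, recovering
\cite[10.1]{mt} without the Vinberg monoid. Let $k$ be algebraically closed. A
normal $H$-equivariant embedding of $G$ is determined by its colored fan
\cite{lv,knop}. This has one cone for each orbit, spanned by the valuations of
the $B_+\times B_-$-stable prime divisors containing that orbit. The embedding
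is {\it toroidal} if all these divisors are $H$-stable. We regard a valuation as
an element of $\La\otimes\Q$ through its values on the eigenfunctions
$f_\chi(u_+hu_-)=\chi(h)$, where $\chi$ runs over the characters of $T$. (The
convention in \cite{mt} differs by the longest element of the Weyl group.)

\begin{stmt}{Corollary}
If $k$ is algebraically closed, the coarse moduli space of $\MM_G(\Si)$ is the
toroidal embedding of $G$ with fan $\Si$.
\end{stmt}

\pf. Since the diagonal is finite, there is a separated coarse moduli space of
finite type, whose formation commutes with flat base change \cite{km}. So $H$
acts on it. The translates of $\Om$ are covered by quotients of smooth affine
varieties by a torus, so the coarse space is a normal variety.

A $B_+\times B_-$-stable prime divisor which meets $G$ is the closure of a
component of $G\setminus U_+TU_-$. It misses $\Om$, and so contains no orbit. The
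remaining stable prime divisors are the $H$-stable divisors $D_i$ given by
$a_i=0$, and $D_i$ contains the orbit of type $\si$ exactly when $\be_i\in\si$.
On $U_+\times U_-\times\A_\Si\times T$ we have
$f_\chi=\chi(h)\prod a_i^{\chi\cdot\be_i}$. So the valuation of $D_i$ is a
positive multiple of $\be_i$. \fp

For example, let $G$ be adjoint, let $\Si$ consist of the faces of $\La_\Q^+$,
and let the $\be_i$ be the fundamental coweights. Then $\be\colon\G_m^N\to T$ is
an isomorphism and $\X(\Si)=\A^N$. So $\MM_G(\Si)$ has trivial stabilizers, and
is itself the wonderful compactification.

\end{document}
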